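\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RE}{\mathrm{RE}}
\newcommand{\MAT}{\mathrm{MAT}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\NPC}{\mathrm{NPC}}
\newcommand{\CPC}{\mathrm{CPC}}
\newcommand{\NCPC}{\mathrm{NCPC}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qfin}{q_{\mathrm{fin}}}
\newcommand{\job}[1]{\xrightarrow{\;#1\;}}
\newcommand{\delay}[1]{\leadsto_{#1}}

\title{Universality and decidability for centralized\\ parallel communicating grammar systems}
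\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parallel communicating grammar systems, introduced in 1989, are networks of grammars that rewrite their strings in lockstep and send them to one another on request. A grammar that has sent its string either restarts (returning mode) or carries on (non-returning mode). With context-free components, both modes generate all recursively enumerable languages. The best known constructions use five components in returning mode and six in non-returning mode, and all of them let several components issue requests. It has remained open whether centralized systems, in which only the master does so, are universal as well.

We answer this question in both modes. Centralized non-returning systems are universal with two components, which is optimal even among non-centralized systems. Centralized returning systems are not universal with any number of components: they have the same Parikh images as matrix grammars, their membership problem is decidable, and their emptiness problem is Ackermann-complete. As a by-product, we lower the number of components in universal non-centralized returning systems from five to three.
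\end{abstract}

\section{Introduction}

Parallel communicating grammar systems~\cite{PS89} are one of the two basic models of the theory of grammar systems~\cite{CDKP94,DPR97}. A system consists of several grammars, called \emph{components}, each working on its own string. In every time unit each component applies one rule. A rule may introduce a \emph{query symbol}, which is at once replaced by the current string of the component it names. The generated language consists of the terminal strings of the first component, the \emph{master}.

Two choices give the four standard variants of the model. A system is \emph{returning} if a queried component goes back to its axiom, and \emph{non-returning} if it keeps its string. It is \emph{centralized} if only the master may query, so that the other components merely supply it with strings. The basic questions are which variants are universal, that is, generate all recursively enumerable languages, and how many components they need. Throughout the paper the components are context-free.

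\paragraph{Brief history of the problem.}
Early work compared the model with regulated rewriting. For instance, Mihalache~\cite{Mih94} showed that non-centralized returning systems generate all matrix languages. The results and open problems of that period are surveyed in~\cite{Pau96,DPR97}.

Universality of returning systems was proved by Csuhaj-Varj\'u and Vaszil~\cite{CV99} with eleven components. Csuhaj-Varj\'u, P\u{a}un and Vaszil~\cite{CPV03} reduced this number to five. For non-returning systems, Mandache~\cite{Man00} proved universality without a bound on the number of components. Vaszil~\cite{Vas07} obtained the bound eight, and Csuhaj-Varj\'u and Vaszil~\cite{CV09} the bound six.

All these constructions are non-centralized. In~\cite{CV09}, for example, dedicated components store the counters of a two-counter machine, and learn by querying which instruction to execute. In a centralized system the auxiliary components cannot be told anything, except that in returning mode they can be restarted. To the best of our knowledge, universality of centralized systems has been neither proved nor refuted in either mode. The corresponding question for parallel communicating \emph{pushdown automata} was settled by Petersen~\cite{Pet13}: there, centralized systems with two components are universal in both modes.

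\paragraph{Our contribution.}
We show that for grammars the answer depends on the mode. Centralized non-returning systems are universal with just two components (Theorem~\ref{thm:two}). A single component generates only context-free languages, so this also determines the exact number of components needed by general non-returning systems. Centralized returning systems, on the other hand, are never universal. Up to the order of letters they are equivalent to vector addition systems with states, or Petri nets (Theorem~\ref{thm:ret}). Finally, our two-component system can be run on three returning components (Theorem~\ref{thm:three}). The table gives the number of components that suffice for universality.

\begin{center}
\begin{tabular}{l|c|c}
 & previously & this paper\\ \hline
non-returning, centralized & unknown & $2$ (optimal)\\
non-returning & $6$ \cite{CV09} & $2$ (optimal)\\
returning, centralized & unknown & no number suffices\\
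returning & $5$ \cite{CPV03} & $3$
\end{tabular}
\end{center}

\section{Parallel communicating grammar systems}\label{sec:model}

We recall the model, following~\cite{CDKP94,CV09}, and state the results. The empty word is denoted by $\lambda$. We write $\Psi(w)$ for the Parikh vector of a word $w$, and $\Psi(L)$ for the Parikh image of a language $L$.

\paragraph{Systems.}
A \emph{system} $\Gamma$ with $n$ components has pairwise disjoint finite sets $N$ of nonterminals, $T$ of terminals, and $K=\{Q_1,\dots,Q_n\}$ of query symbols. Its $i$th component has an axiom $S_i\in N$ and a finite set of rules $A\to\alpha$, where $A\in N$ and $\alpha\in(N\cup T\cup K)^*$. A configuration is a tuple of strings $(x_1,\dots,x_n)$, initially $(S_1,\dots,S_n)$. It changes in one of two ways.
\begin{itemize}
\item \emph{Rewriting}, if no query symbol is present. Every component whose string is not in $T^*$ applies one of its rules to one occurrence of a nonterminal. If some such component has no applicable rule, the system is blocked. Strings in $T^*$ stay unchanged.
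\item \emph{Communication}, otherwise. Consider all strings $x_i$ whose query symbols all name strings without query symbols. In all these $x_i$ simultaneously, every $Q_j$ is replaced by $x_j$. In returning mode, every component whose string has been sent is then reset to its axiom. In non-returning mode it keeps its string.
\end{itemize}
The language $L(\Gamma)$ consists of the words of $T^*$ that appear as $x_1$ in a reachable configuration. The system is centralized if query symbols occur only in the rules of the master. We call the other components \emph{helpers}.

We write $\PC_n$ and $\NPC_n$ for the families generated by returning and non-returning systems with at most $n$ components, and $\CPC_n$ and $\NCPC_n$ for their centralized counterparts. The family of recursively enumerable languages is $\RE$. As in the universality results cited above, erasing rules are allowed (but see Remark~\ref{rem:free}).

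By a \emph{step} we mean a rewriting together with all communication that follows it, and \emph{time} $t$ refers to the $t$th step. A step in which the master introduces a query symbol is a \emph{query}, and the string it receives is the \emph{answer}. A computation is \emph{successful} if its last step, and no earlier one, makes the master's string terminal. A nonterminal is \emph{fatal} if the master has no rule for it. If the master is never queried, then no answer in a successful computation contains a fatal symbol.

\begin{example}\label{ex:quad}
Let the master have the rules $S_1\to b\,Q_2S_1$, $S_1\to\lambda$ and $S_2\to\lambda$, and let the only rule of the helper be $S_2\to aS_2$. In non-returning mode, a query at time $t$ is answered by $a^tS_2$. Hence a generated word with $k$ letters $b$ has at least $k(k+1)/2$ letters $a$. Equality holds when the master queries in the first $k$ steps. In returning mode, the same choice yields $(ba)^k$. Quadratic growth of this kind is a classical feature of non-returning systems~\cite{CDKP94}. What matters to us is that the master cannot decline any part of an answer.
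\end{example}

For $k\ge1$, the \emph{delayed rule} $A\delay{k}\alpha$ abbreviates the $k$ rules
\[
A\to A_1,\quad A_1\to A_2,\quad\dots,\quad A_{k-1}\to\alpha .
\]
The \emph{intermediate} symbols $A_1,\dots,A_{k-1}$ are fresh for each delayed rule. We call $k$ its \emph{duration}.

\paragraph{Counter machines.}
A \emph{counter machine} is a nondeterministic finite automaton with counters $\mathsf x_1,\dots,\mathsf x_k$ that range over the nonnegative integers. Each transition reads a letter, increments a counter, decrements a counter, or tests a counter for zero. A run starts with all counters zero. It accepts if it ends in the final state with all counters zero. Counter machines accept exactly the languages in $\RE$~\cite{Min67,Fis66}.

A machine without zero tests is a \emph{vector addition system with states} (VASS). Nonemptiness of VASS languages is the VASS reachability problem. It is Ackermann-complete, that is, complete under primitive recursive reductions for the class $\mathbf F_\omega$ of~\cite{Sch16}. The upper bound is from~\cite{LS19} and the lower bound from~\cite{CO21,Ler21}.

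\paragraph{Main results.}
We prove three theorems.

\begin{theorem}\label{thm:two}
$\NCPC_2=\NPC_2=\RE$.
\end{theorem}

\begin{theorem}\label{thm:three}
$\PC_3=\RE$.
\end{theorem}

\begin{theorem}\label{thm:ret}
For centralized returning systems the following hold.
\begin{enumerate}
\item[(a)] Membership is decidable. In particular $\bigcup_n\CPC_n\neq\RE$.
\item[(b)] Emptiness is Ackermann-complete, and is Ackermann-hard already for two components.
\item[(c)] For every $n\ge2$, the Parikh images of languages in $\CPC_n$ are exactly the Parikh images of VASS languages, and also exactly those of matrix languages. Every one-letter language in $\CPC_n$ is regular.
\end{enumerate}
\end{theorem}

The proofs are in Sections~\ref{sec:two}, \ref{sec:three} and~\ref{sec:ret}, respectively.

\paragraph{Idea of the construction.}
We keep the counters of the simulated machine in the master's own string. The master has neither states nor zero tests, and both have to come from one helper that never hears from it.

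Zero tests come from the ratio technique of~\cite{CLLLM19}. We need the variant due to Lasota~\cite{Las22}, in which the counters share an arbitrarily large budget and a bounded number of tests is paid for in advance. We use it in the form of the quadratic pairs of Czerwi\'nski and Orlikowski~\cite{CO22}. In our setting, $s$ budget symbols together with exactly $s(s+1)/2$ payment symbols certify $s$ zero tests (Section~\ref{sec:control}). A helper that counts down while it is being queried supplies such a pair, much as in Example~\ref{ex:quad}.

States come from timing. It is standard to use a clock component whose string is fatal except at certain moments, see e.g.~\cite{CV09}. Our clock, however, gives the same answer to every query, so it cannot tell the rules of the master apart. We exploit instead the fact that the master \emph{must} apply a rule in every step. We arrange that it can fill the time between ticks only if a state symbol and a grammar symbol take turns and agree on a transition (Section~\ref{sec:clock}). The same accounting of time lets a single helper first count down and then serve as the clock (Section~\ref{sec:two}).

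\section{Controlled grammars}\label{sec:control}

A \emph{controlled grammar} $\cC$ has a set $V$ of nonterminals, a set $T$ of terminals, a set of states that includes $\qin$ and $\qfin$, and a set of transitions $(q,A\to\alpha,q')$ with $A\in V$ and $\alpha\in(V\cup T)^*$. All these sets are finite. A transition yields the moves $(q,yAz)\Rightarrow(q',y\alpha z)$. For a string $x$ we put
\[
L(\cC,x)=\{w\in T^*\mid(\qin,x)\Rightarrow^*(\qfin,w)\}.
\]
The languages $L(\cC,S)$ with $S\in V$ form the family $\MAT$ of matrix languages, with erasing rules and without appearance checking~\cite{DP89}.

Every VASS language is in $\MAT$. Take a start symbol $O$ and a nonterminal $X_i$ for each counter. Translate reading $a$, incrementing $\mathsf x_i$ and decrementing $\mathsf x_i$ into the rules $O\to aO$, $O\to OX_i$ and $X_i\to\lambda$, respectively. Finally, pass from the final state of the VASS to $\qfin$ by the rule $O\to\lambda$.

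\paragraph{Seeds.}
Zero tests become available if the grammar starts from suitable strings.

\begin{definition}
Let $O,C,D\in V$ be distinguished nonterminals and let $s\ge0$. An \emph{$s$-seed} is a string that consists of one letter $O$, exactly $s$ letters $C$ and exactly $s(s+1)/2$ letters $D$, in any order.
\end{definition}

The next lemma adapts the zero tests of~\cite{Las22,CO22} to grammars. We include a full proof.

\begin{lemma}\label{lem:seed}
Given a counter machine accepting a language $L$, one can construct a controlled grammar $\cC$ such that:
\begin{enumerate}
\item[(a)] $L(\cC,x)\subseteq L$ for every $s\ge0$ and every $s$-seed $x$;
\item[(b)] for every $w\in L$ and every sufficiently large $s$, we have $w\in L(\cC,x)$ for all $s$-seeds $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the counters be $\mathsf x_1,\dots,\mathsf x_k$, with $k\ge1$. Add at the final state a loop that tests $\mathsf x_1$ for zero. This does not change $L$.

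The nonterminals of $\cC$ are $O$, $D$, and the \emph{tokens} $C_{j,\beta}$ for $0\le j\le k$ and $\beta\in\{0,1\}$. We put $C=C_{0,0}$, and we call $j$ the \emph{index} and $\beta$ the \emph{colour} of a token. For $j\ge1$, the number of tokens of index $j$, of either colour, is the value of $\mathsf x_j$. Tokens of index $0$ form the budget.

The grammar has a state $(q,\beta)$ for every state $q$ of the machine and every colour $\beta$. It starts in the initial state of the machine with colour $0$. A transition from $q$ to $q'$ that is not a zero test becomes, for each $\beta$, a transition from $(q,\beta)$ to $(q',\beta)$ with the following rule:
\begin{center}
\begin{tabular}{c|c|c}
read $a$ & increment $\mathsf x_i$ & decrement $\mathsf x_i$\\ \hline
$O\to aO$ & $C_{0,\beta}\to C_{i,\beta}$ & $C_{i,\beta}\to C_{0,\beta}$
\end{tabular}
\end{center}
A zero test of $\mathsf x_i$ leading from $q$ to $q'$ becomes, for each $\beta$, the following transitions, where $r$ and $r'$ are fresh states:
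\begin{align*}
&((q,\beta),\ O\to O,\ r),\\
&(r,\ C_{j,\beta}\to C_{j,1-\beta},\ r')\qquad\text{for all }j\in\{0,\dots,k\}\setminus\{i\},\\
&(r',\ D\to\lambda,\ r),\\
&(r,\ C_{0,1-\beta}\to\lambda,\ (q',1-\beta)).
\end{align*}
Thus a test recolours some tokens of index other than $i$, erases one $D$ for each of them, and then erases one budget token. It does not change the values of the counters. Finally, from the final state of the machine, with either colour, the rule $O\to\lambda$ leads to a new state $\qfin$ without outgoing transitions.

(a) Consider a derivation of $w$ from an $s$-seed. Each test erases exactly one token, and nothing else changes the number of tokens. So there are exactly $s$ tests, and they start with $s,s-1,\dots,1$ tokens. A test of $\mathsf x_i$ that starts with $n$ tokens recolours each token at most once, and so erases at most $n-\mathsf x_i$ letters $D$. All $s+(s-1)+\dots+1$ letters $D$ have to be erased, and only tests erase them. Therefore $\mathsf x_i=0$ at every test of $\mathsf x_i$. The derivation thus describes a run of the machine that reads $w$. This run is accepting, as no token is left at its end.

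(b) Take an accepting run on $w$ with $z$ zero tests, along which the sum of the counters is at most $\mu$, and let $s\ge z+\mu$. Extend the run by $s-z$ tests at the final state. Follow it in $\cC$, recolouring all tokens in each test. Along the original run there are at least $\mu$ tokens at all times, and at least $\mu+1$ before each test. So a budget token is available whenever one is needed. In the added tests all tokens are budget tokens. The $s$ tests erase all tokens and all letters $D$, and the last transition erases $O$.
\end{proof}

\section{Control by a clock}\label{sec:clock}

In this section we make the master simulate a controlled grammar, using only a helper that can be queried once every $p$ steps.

\paragraph{The construction.}
Fix a controlled grammar $\cC$ and number its transitions $1,\dots,m$. Listing a transition twice if necessary, we assume $m\ge2$. Put
\[
p=6m+3,\qquad a_i=3m+i,\qquad b_i=3m-2i\qquad(1\le i\le m).
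\]
Then $3m<a_i\le4m$ and $2\le m\le b_i<3m$.

For an integer $e$ with $|e|\le4m$, the \emph{job} $A\job{e}\alpha$ of \emph{surplus} $e$ consists of the rules
\[
A\to Q_2A',\qquad A'\delay{p-2+e}\alpha,
\]
where $A'$ is fresh. A job thus starts with a query and needs $p-2+e\ge1$ further steps to finish.

The master treats the symbols of $V$ and the states of $\cC$ as nonterminals. It also has nonterminals $\langle i\rangle$ and $[i]$ for $1\le i\le m$, and a nonterminal $Y$, the \emph{tick}. For the $i$th transition $(q,A\to\alpha,q')$ it has four jobs:
\[
q\job{a_i}\langle i\rangle,\qquad
A\job{-a_i}[i],\qquad
\langle i\rangle\job{b_i}q',\qquad
[i]\job{-b_i}\alpha .
\]
In addition it has the \emph{final job} $\qfin\job{0}\lambda$ and the rule $Y\to\lambda$. We denote this set of rules by $\mathcal R(\cC)$. A system is \emph{based on $\cC$} if it is centralized, has two components, and the master's rules for the nonterminals mentioned so far are exactly $\mathcal R(\cC)$.

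A string \emph{encodes} $(q,x)$ if it is obtained from $x\in(V\cup T)^*$ by inserting the state $q$ at some position.

\paragraph{Slack.}
The symbols of $V$, the states, and the symbols $\langle i\rangle$ and $[i]$ are called \emph{ready}. They can be rewritten only by starting a job. The other nonterminals of $\mathcal R(\cC)$ are \emph{pending}. A pending symbol has a unique rule, which contains no query symbol. After a fixed number of rule applications, its \emph{weight}, it turns into a string of ready symbols and terminals. For example, $Y$ has weight $1$, and the symbol $A'$ above has weight $p-2+e$.

The \emph{slack} of a string is the total weight of its pending symbols. We use two facts throughout.
\begin{enumerate}
\item[(S1)] Every step that is not a query lowers the slack by exactly one. So if the slack is $\sigma$ after a query at time $t$, then the next query, if there is one, is made by time $t+\sigma+1$.
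\item[(S2)] In a successful computation, if the master's string contains a ready symbol, or a pending symbol that will produce one, then another query follows.
\end{enumerate}
In particular, a step made from a string that encodes some $(q,x)$ is a query.

\paragraph{Correctness.}
For use in the next section, we allow the clock to attach a fixed word $u$ to every tick.

\begin{lemma}\label{lem:clock}
Consider a successful computation, generating $w$, of a system based on $\cC$. Suppose that just before time $t_0$ the master's string encodes $(q,x)$, and that some $u\in V^*$ satisfies the following condition:
\begin{enumerate}
\item[(C)] The query at time $t_0$ is answered by $Yu$. Moreover, if a query at time $t\ge t_0$ is answered by $Yu$ and the next query is made at time $t'<t+2p$, then $t'=t+p$ and that query is also answered by $Yu$.
\end{enumerate}
Then $u=\lambda$ and $(q,x)\Rightarrow^*(\qfin,w)$.

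Conversely, if $(q,x)\Rightarrow^*(\qfin,w)$, then the master can rewrite any string encoding $(q,x)$ into $w$ by querying exactly once every $p$ steps, provided that all answers are $Y$.
\end{lemma}

\begin{proof}
We consider only queries from time $t_0$ on. The \emph{balance} of a query is the slack just before it plus the surplus of the job it starts.

\begin{claim}\label{cl:balance}
Suppose that a query at time $t$ is answered by $Yu$, is not the last query, and has balance $b<p$. Then $b\ge0$. The next query is made at time $t+p$, from a string of slack $b$, and is answered by $Yu$.
\end{claim}

\begin{proof}
The answer has slack $1$, so the slack after the query is $b+p-1$. By (S1), the next query is made by time $t+p+b$, which is less than $t+2p$. By (C), it is made at time $t+p$ and answered by $Yu$. Hence $b\ge0$, and the $p-1$ steps in between leave slack $b$.
\end{proof}

\begin{claim}\label{cl:round}
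Suppose that a query is made from a string encoding $(q,x)$, is answered by $Yu$, and does not start the final job. Then the fourth query after it exists, is answered by $Yu$, and is made from a string encoding some $(q',x')$. If $u=\lambda$, then $(q,x)\Rightarrow(q',x')$.
\end{claim}

\begin{proof}
Number the queries $1,2,\dots$, starting with the given one. Until the final job is started, the string contains exactly one \emph{control symbol}. This is a state, a symbol $\langle i\rangle$, or a pending symbol that will produce one of these. By (S2), no query before the one that starts the final job is the last. In each of the four cases below, the bounds on the slack show that every possible balance is at most $4m<p$. So Claim~\ref{cl:balance} applies to each query in turn.

\emph{Query 1.} The slack is $0$, and the jobs for symbols of $V$ have negative surplus. So the query starts a job $q\job{a_i}\langle i\rangle$, where the $i$th transition leaves $q$. Its balance is $a_i$.

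\emph{Query 2.} The slack is $a_i$. The job started by query 1 needs $p-2+a_i\ge p$ steps, so it has not finished. The only ready symbols are therefore those of $V$. The query starts a job $A\job{-a_j}[j]$ for some $j$, and its balance is $a_i-a_j=i-j$. Hence $j\le i$.

\emph{Query 3.} The slack is $i-j<m$. Every ready symbol belongs to $V\cup\{[j],\langle i\rangle\}$. The jobs for $[j]$ and for the symbols of $V$ have surplus at most $-m$, and would make the balance negative. So the query starts the job $\langle i\rangle\job{b_i}q'$, and its balance is $i-j+b_i=3m-i-j$.

\emph{Query 4.} The slack is $3m-i-j<3m$. The job started by query 3 needs $p-2+b_i\ge p$ steps, so it has not finished. The jobs for symbols of $V$ have surplus less than $-3m$, and would make the balance negative. So the query starts the job for $[j]$, and its balance is $3m-i-j-b_j=j-i$. Hence $j\ge i$.

We conclude that $i=j$, and that the slack before query 5 is $0$. All four jobs have therefore finished and all ticks have been erased. The $i$th transition is of the form $(q,A\to\alpha,q')$. The state $q$ has been replaced by $q'$, one occurrence of $A$ has been replaced by $\alpha$, and the only other change is the insertion of copies of $u$.
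\end{proof}

Apply Claim~\ref{cl:round} repeatedly. As the computation is finite, we arrive at a query that starts the final job, is made from a string encoding some $(\qfin,x')$, and is answered by $Yu$. Its balance is $0$.

Suppose that it is not the last query. By Claim~\ref{cl:balance}, the next query is made from a string of slack $0$ whose nonterminals all belong to $V$. It therefore starts a job $A\job{-a_j}[j]$ and has negative balance. By (S2) it is not the last query either, which contradicts Claim~\ref{cl:balance}.

So the final job is started by the last query. By (S2), neither $x'$ nor $u$ contains a nonterminal. Thus $u=\lambda$ and $x'=w$, and Claim~\ref{cl:round} gives $(q,x)\Rightarrow^*(\qfin,w)$.

For the converse, simulate an application of the $i$th transition by starting its four jobs in the order in which they are listed. Between consecutive queries, apply $p-1$ rules to pending symbols. The balances are $a_i,0,b_i,0$, so there are always enough such rules. The slack is $0$ before the third job, so both $\langle i\rangle$ and $[i]$ are then present. It is $0$ again $p-1$ steps after the fourth query. At the end, perform the final job and erase the last tick.
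\end{proof}

\begin{corollary}\label{cor:mat}
$\MAT\subseteq\CPC_2$, by a polynomial-time construction.
\end{corollary}

\begin{proof}
To generate $L(\cC,S)$, give the master a new axiom $W$, the rules $W\to W$ and $W\to\qin S$, and the rules $\mathcal R(\cC)$. The helper has the axiom $Y$ and the delayed rule $Y\delay{p}Y$, whose intermediate symbols are fatal.

In a successful computation every answer is $Y$, so resetting the helper changes nothing, and all queries occur at multiples of $p$. Hence (C) holds with $u=\lambda$ from the first query on, and Lemma~\ref{lem:clock} shows that the generated word is in $L(\cC,S)$. Conversely, the master may apply $W\to\qin S$ at time $p-1$ and then follow the second part of Lemma~\ref{lem:clock}.
\end{proof}

\section{Generating a seed (Proof of Theorem~\ref{thm:two})}\label{sec:two}

The inclusions $\NCPC_2\subseteq\NPC_2\subseteq\RE$ are clear. Let $L\in\RE$, let $\cC$ be the controlled grammar given by Lemma~\ref{lem:seed}, and let $p$ be as in Section~\ref{sec:clock}. We define a non-returning system $\Gamma$, based on $\cC$, with $L(\Gamma)=L$.

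\paragraph{The construction.}
We use new nonterminals $H,Z,E,W,P$. The helper has the axiom $H$ and six delayed rules:
\[
\begin{array}{lll}
H\delay{3}HD, & \quad H\delay{3}Z & \qquad\text{(growth)},\\[2pt]
D\delay{2p}\lambda, & \quad Z\delay{2p}E & \qquad\text{(countdown)},\\[2pt]
E\delay{p}Y, & \quad Y\delay{p}Y & \qquad\text{(clock)}.
\end{array}
\]
The master has the axiom $W$, the rules $\mathcal R(\cC)$, and
\[
W\to W,\qquad W\to OP,\qquad P\job{0}\lambda,\qquad Z\delay{p+1}CDP,\qquad E\to\qin .
\]
The symbol $H$ and the intermediate symbols of the helper are fatal.

We count $P$ among the ready symbols. The symbols $Z$ and $E$, and the new auxiliary symbols of the master, are pending. In particular $Z$ has weight $p+1$ and $E$ has weight $1$. Facts (S1) and (S2) remain valid once $W$ has disappeared.

Nothing in the helper itself prevents it from ending the countdown early, or from erasing letters $D$ while it acts as the clock. We will see that the master cannot finish in either case.

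\paragraph{Correctness.}
Call a string of the helper \emph{clean} if it contains neither $H$ nor an intermediate symbol. The clean strings are of the forms $ZD^n$, $ED^n$ and $YD^n$ with $n\ge0$. All answers in a successful computation are clean.

\begin{claim}\label{cl:helper}
Suppose that the helper holds a clean string $y$ at time $t$ and a clean string $y'$ at time $t'>t$.
\begin{enumerate}
\item[(a)] If $y=ZD^n$, then $t'\ge t+2p$. If moreover $t'=t+2p$, then $y'$ is $ZD^{n-1}$ or $ED^n$.
\item[(b)] If $y$ is $ED^n$ or $YD^n$, and $t'<t+2p$, then $t'=t+p$ and $y'=YD^n$.
\end{enumerate}
\end{claim}

\begin{proof}
The helper applies a rule in every step. It may interleave delayed rules, but each one started after time $t$ is completed by time $t'$, because $y'$ is clean. So $t'-t$ is the total duration of a nonempty sequence of delayed rules leading from $y$ to $y'$. In case (a), the first of them has duration $2p$. In case (b), none of them has duration $2p$, so there is just one, of duration $p$.
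\end{proof}

Call a string of the master \emph{prepared} if it consists of one $O$, one $P$, and any number of letters $C$ and $D$. A prepared string has slack $0$, so the step made from it is a query.

\begin{claim}\label{cl:prep}
In a successful computation, a query made from a prepared string starts the job for $P$, is not the last query, and satisfies one of the following.
\begin{enumerate}
\item[(a)] It is answered by $ZD^n$. The next query is made from a prepared string with one more $C$ and $n+1$ more letters $D$, and is answered by $ZD^{n-1}$ or $ED^n$.
\item[(b)] It is answered by $ED^n$. The next query is made from a string encoding $(\qin,x)$, where $x$ has the letters of the prepared string except $P$, and $n$ more letters $D$. That query is answered by $YD^n$.
\end{enumerate}
\end{claim}

\begin{proof}
At least one of $O$ and $P$ survives the query, so by (S2) it is not the last. Let $e$ be the surplus of the job it starts. We have $e=0$ for the job for $P$, and $e<0$ for every other available job.

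Suppose that the answer is $ZD^n$. The slack becomes $(p-2+e)+(p+1)=2p-1+e$, so the next query comes at most $2p+e$ steps later. By Claim~\ref{cl:helper}(a), we have $e=0$, the next query comes exactly $2p$ steps later, and its answer is as stated. The $2p-1$ steps in between use up the slack. They finish the job for $P$ and turn $Z$ into $CDP$. This gives (a).

Suppose now that the answer is $ED^n$ or $YD^n$. The slack becomes $p-1+e$. By Claim~\ref{cl:helper}(b), we have $e=0$, and the next query comes exactly $p$ steps later, is made from a string of slack $0$, and is answered by $YD^n$. If the first answer was $ED^n$, this gives (b).

If it was $YD^n$, then the next query is made from a string over $V$. It starts a job $A\job{-a_j}[j]$ and leaves slack less than $p-1$. By (S1) and (S2), another query follows in fewer than $p$ steps. This contradicts Claim~\ref{cl:helper}(b).
\end{proof}

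\begin{claim}\label{cl:sound}
$L(\Gamma)\subseteq L$.
\end{claim}

\begin{proof}
Consider a successful computation generating $w$. Its first query is made from the prepared string $OP$. By Claim~\ref{cl:prep}, for some $n\ge0$ and $s\ge0$ the first $s+1$ answers are
\[
ZD^{n+s-1},\ \dots,\ ZD^{n+1},\ ZD^{n},\ ED^{n}.
\]
The next query is made from a string encoding some $(\qin,x)$, and is answered by $YD^n$. By Claim~\ref{cl:helper}(b), condition (C) holds from this query on with $u=D^n$. Lemma~\ref{lem:clock} now yields both $n=0$ and $w\in L(\cC,x)$.

Since $n=0$, Claim~\ref{cl:prep} shows that $x$ consists of one $O$, of $s$ letters $C$, and of $s+(s-1)+\dots+1$ letters $D$. So $x$ is an $s$-seed, and $w\in L$ by Lemma~\ref{lem:seed}(a).
\end{proof}

\begin{claim}\label{cl:complete}
$L\subseteq L(\Gamma)$.
\end{claim}

\begin{proof}
Let $w\in L$, and choose $s\ge1$ large enough for Lemma~\ref{lem:seed}(b). The helper performs its delayed rules one at a time. It holds $ZD^{s-1}$ at time $3s$. At intervals of $2p$ it then holds $ZD^{s-2},\dots,Z,E$. From then on it holds $Y$ every $p$ steps.

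The master applies $W\to W$ in the first $3s-2$ steps, and then $W\to OP$. It starts the job for $P$ at each of the $s+1$ moments at which the helper holds one of $ZD^{s-1},\dots,Z,E$. As computed in Claim~\ref{cl:prep}, its slack exactly fills the time in between. Just before the helper first holds $Y$, the master's string encodes $(\qin,x)$ for an $s$-seed $x$. We have $w\in L(\cC,x)$, so the master can finish by the second part of Lemma~\ref{lem:clock}.
\end{proof}

Claims~\ref{cl:sound} and~\ref{cl:complete} prove Theorem~\ref{thm:two}.

\begin{remark}\label{rem:free}
Erasing rules serve only to remove padding. Replace each rule $A\to\lambda$ of both components by $A\to\#$, where $\#$ is a new terminal. Deleting $\#$ from all strings maps the computations of the new system onto those of $\Gamma$. Hence every language in $\RE$ is obtained by deleting $\#$ from the language of a centralized non-returning system with two components and no erasing rules. The construction is effective, so emptiness is undecidable for such systems.
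\end{remark}

\section{Three returning components (Proof of Theorem~\ref{thm:three})}\label{sec:three}

We simulate the system $\Gamma$ of Section~\ref{sec:two}. Its helper is never blocked, and its string is never terminal. All its durations are multiples of $3$, since $p=6m+3$. So at every time not divisible by $3$ its string contains an intermediate symbol. In a successful computation of $\Gamma$, all queries are therefore made at times divisible by $3$.

We let two returning components pass the helper's string back and forth with period $3$. The returning system $\Gamma'$ uses new nonterminals $W',U,U',R$, and has the following components.
\begin{enumerate}
\item The master has the axiom $W'$, the rule $W'\to W$, and all rules of the master of $\Gamma$.
\item The second component has the axiom $U$, the rules $U\to U'$ and $U'\to Q_3$, and all rules of the helper of $\Gamma$.
\item The third component has the axiom $R$, the rule $R\to Q_2$, and all rules of the helper of $\Gamma$. For each rule $H\to\alpha$ of that helper it also has the rule $U'\to\alpha$.
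\end{enumerate}
The master is never queried, and $U'$ is fatal. The first step is forced:
\[
(W',U,R)\ \Rightarrow\ (W,U',Q_2)\ \Rightarrow\ (W,U,U').
\]
In the third component $U'$ behaves as the axiom $H$. We show that step $t+1$ of $\Gamma'$ simulates step $t$ of $\Gamma$.

Suppose that after step $3j+1$ the configuration is $(x,U,h_{3j})$, where $h_t$ denotes the string of the simulated helper at time $t$. Unless the master queries too early, the other two components continue as follows.
\begin{center}
\begin{tabular}{c|c|c}
step & after rewriting & after communication\\ \hline
$3j+2$ & $(U',\ h_{3j+1})$ & $(U',\ h_{3j+1})$\\
$3j+3$ & $(Q_3,\ h_{3j+2})$ & $(h_{3j+2},\ R)$\\
$3j+4$ & $(h_{3j+3},\ Q_2)$ & $(U,\ h_{3j+3})$
\end{tabular}
\end{center}
Their only choices are those of the simulated helper.

A query of the master in step $3j+2$ is answered by the fatal symbol $U'$. A query in step $3j+3$ waits until the second component has received $h_{3j+2}$, and is then answered by this string, which contains a fatal symbol. A query in step $3j+4$ is served together with that of the third component. It is answered by $h_{3j+3}$, exactly as in $\Gamma$, and does not affect the table.

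Thus the successful computations of $\Gamma'$ correspond to those of $\Gamma$, and $L(\Gamma')=L(\Gamma)=L$. This proves Theorem~\ref{thm:three}.

\begin{remark}
Here two components query a third one simultaneously, and both receive its string. This is the standard semantics, used also in~\cite{CV99,CPV03}. Wilkin and Bruda~\cite{WB16} study a more restrictive one. Theorems~\ref{thm:two} and~\ref{thm:ret} do not depend on this choice, as only one component queries there.
\end{remark}

\section{Centralized returning systems (Proof of Theorem~\ref{thm:ret})}\label{sec:ret}

A returning helper starts afresh after each query. Its answers can therefore be assembled letter by letter by a finite automaton running alongside the master. The letters have to wait in a buffer until the query is made. A VASS cannot be forced to empty this buffer, but we will see that it gains nothing by leaving letters there.

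\begin{lemma}\label{lem:parikh}
Given a centralized returning system $\Gamma$ and a regular language $R\subseteq T^*$, one can compute a VASS $\cV$ such that $\Psi(L(\cV))=\Psi(L(\Gamma)\cap R)$. For $R=T^*$ the construction takes elementary time.
\end{lemma}

\begin{proof}
Rules containing $Q_1$ cannot be used in a successful computation, so we discard them. Then all queries of a step are served in a single communication.

The queries to helper $i$ divide a computation into \emph{periods}. Each period ends with a query to $i$, except the last one, which may have length $0$. Let $F_i(t)$ be the set of strings that helper $i$ can hold after $t$ steps from its axiom, if it is not queried. At the end of a period of length $t$ the helper may hold any string of $F_i(t)$, independently of all other periods and components. For the last period, the only requirement is that $F_i(t)$ be nonempty.

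\paragraph{Annotations.}
Write $R=h^{-1}(M_0)$, where $h\colon T^*\to M$ is a morphism into a finite monoid and $M_0\subseteq M$. An \emph{annotation} of a string over $N\cup T$ replaces each occurrence of a nonterminal $A$ by some pair $(A,\mu)\in N\times M$. Its \emph{value} is the product, from left to right, of $h(a)$ for the terminals $a$ and of $\mu$ for the pairs $(A,\mu)$.

In an \emph{annotated computation}, the master starts with $(S_1,\mu)$ for some $\mu\in M_0$. A step replaces a pair $(A,\mu)$ by an annotation, of value $\mu$, of the right-hand side of a rule for $A$ with the answers substituted. Different copies of one answer may be annotated differently.

The value of the master's string never changes, so successful annotated computations generate words of $R$. Conversely, a successful computation that generates a word of $R$ can be annotated: label each occurrence of a nonterminal in the master's string by the image under $h$ of the word finally derived from it.

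\paragraph{Automata for the helpers.}
Let $\nu=(\nu_1,\dots,\nu_r)\in M^r$, where $r\ge0$ is at most the largest number of query symbols in a rule. Let $E_{i,\nu}$ be the set of all pairs
\[
\bigl(t,\ \Psi(y_1)+\dots+\Psi(y_r)\bigr)
\]
such that $y_1,\dots,y_r$ are annotations, of values $\nu_1,\dots,\nu_r$, of one and the same string $y\in F_i(t)$. For the empty tuple, these are the pairs $(t,0)$ with $F_i(t)\ne\emptyset$.

\begin{claim}\label{cl:nfa}
One can construct a finite automaton $\cA_{i,\nu}$ over $\{\tau\}\cup(N\times M)\cup T$ whose language has the Parikh image $E_{i,\nu}$, where the first coordinate counts the new letter $\tau$.
\end{claim}

\begin{proof}
Take the context-free grammar with terminals $N\cup T\cup\{\tau\}$, nonterminals $\hat A$ for $A\in N$, and axiom $\hat S_i$. It has the rules $\hat A\to A$, and a rule $\hat A\to\tau\hat\alpha$ for each rule $A\to\alpha$ of helper $i$. Here $\hat\alpha$ is $\alpha$ with a hat on every nonterminal. Let $J$ be its language, and put
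\[
J'=J\ \cup\ \bigl(J\cap(T\cup\{\tau\})^*\bigr)\,\tau^* .
\]
The second term accounts for a helper that waits with a terminal string. Then $y\in F_i(t)$ if and only if $y$ is obtained by deleting $\tau$ from a word of $J'$ that has exactly $t$ letters $\tau$.

Apply to $J'$ a finite transducer that copies $\tau$ and replaces every other letter by $r$ annotated copies of it. The transducer keeps the $r$ partial products in its state, and accepts if they finally equal $\nu$. The resulting language is effectively context-free, and its Parikh image is $E_{i,\nu}$. By Parikh's theorem there is a finite automaton with the same Parikh image. It is computable in exponential time from a grammar~\cite{EGKL11}.
\end{proof}

\paragraph{The VASS.}
For each pair $(A,\mu)$, the VASS $\cV$ has one \emph{active} counter, and one \emph{buffer} counter for each helper. For each helper $i$ its control stores a tuple $\nu^i$ and a state of $\cA_{i,\nu^i}$. To \emph{restart} $i$ means to guess a new tuple $\nu^i$ and enter an initial state of the corresponding automaton.

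Initially $\cV$ increments the active counter of $(S_1,\mu)$ for some $\mu\in M_0$, and restarts all helpers. It simulates one step of $\Gamma$ as follows.
\begin{enumerate}
\item Each automaton $\cA_{i,\nu^i}$ follows a path with exactly one letter $\tau$. For each terminal on this path, $\cV$ reads that terminal. For each pair $(A,\mu)$ on it, $\cV$ increments the corresponding buffer counter of $i$.
\item The VASS chooses a rule $A\to\alpha$ of the master, and an element of $M$ for each occurrence of a nonterminal or query symbol in $\alpha$. Let $\mu$ be the resulting value of $\alpha$. It decrements the active counter of $(A,\mu)$. Then it increments the active counters of the annotated nonterminals of $\alpha$, and reads the terminals of $\alpha$.
\item For each $i$ such that $Q_i$ occurs in $\alpha$, it checks that $\cA_{i,\nu^i}$ is in an accepting state, and that $\nu^i$ lists the elements chosen for the occurrences of $Q_i$. It moves any number of units from the buffer counters of $i$ to the corresponding active counters. Then it restarts $i$.
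\end{enumerate}
Between steps, $\cV$ may enter its final state if all tuples $\nu^i$ are empty and all automata are in accepting states. For $R=T^*$ we take $M$ trivial, and the whole construction is elementary.

\paragraph{Correctness.}
Given a successful annotated computation, let $\cV$ guess in each period the values of the copies of the answer, or the empty tuple in the last period. Let it follow an accepting path provided by Claim~\ref{cl:nfa}, and empty the buffer at each query. After each step, the active counters then count the annotated nonterminals of the master's string. So $\cV$ accepts a permutation of the generated word.

Conversely, consider an accepting run of $\cV$. For each period of length $t$ of helper $i$, the automaton follows an accepting path with $t$ letters $\tau$. By Claim~\ref{cl:nfa}, this path determines a string $y\in F_i(t)$ and annotations of $y$ with the guessed values. We let the helper derive $y$ in this period, and we use these annotations in the answer.

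Call a unit in the buffer of $i$ \emph{old} if it was produced in a period that has already ended. We construct the computation of the master step by step, maintaining the following invariant:
\begin{quote}
After each step, the number of occurrences of $(A,\mu)$ in the master's string equals the active counter of $(A,\mu)$ plus the number of old units in its buffer counters.
\end{quote}
By the invariant, the pair decremented in item~2 does occur in the string, so the master can apply the chosen rule to it. The pairs that arrive with the answers of helper $i$ are exactly the units produced in the period that ends at this query, and these units now become old. Units leave the buffer of $i$ only at such a moment, when all of them are old. So the invariant is preserved.

At the end all counters are zero, so the master's string is terminal. The last period of each helper has the empty tuple and contributes no letters. Hence the terminals read by $\cV$ are exactly those introduced by the master's rules and by the answers. We have obtained a successful annotated computation that generates a permutation of the accepted word.
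\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ret}]
(a) To decide whether $w\in L(\Gamma)$, apply Lemma~\ref{lem:parikh} with $R=\{w\}$ and test $L(\cV)$ for emptiness.

(b) Lemma~\ref{lem:parikh} with $R=T^*$ reduces nonemptiness of $L(\Gamma)$ to VASS reachability in elementary time. In the other direction, the translation of VASS into controlled grammars in Section~\ref{sec:control}, followed by Corollary~\ref{cor:mat}, is a polynomial-time reduction to systems with two components. The class $\mathbf F_\omega$ is closed under complement, so emptiness is Ackermann-complete.

(c) Every VASS language is in $\MAT$, and $\MAT\subseteq\CPC_2\subseteq\CPC_n$ by Corollary~\ref{cor:mat}. By Lemma~\ref{lem:parikh}, every language in $\CPC_n$ has the Parikh image of a VASS language. So the three families have the same Parikh images. In particular, every one-letter language in $\CPC_n$ belongs to $\MAT$. Such languages are regular by the theorem of Hauschildt and Jantzen~\cite{HJ94}.
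\end{proof}

\section{Final remarks}

For centralized systems, the mode of communication decides between a universal model and one whose emptiness problem is equivalent to Petri net reachability. In particular, one non-returning helper is strictly stronger than any number of returning ones. The universal helper is also very simple. It consists of six delayed rules, and depends on the language only through the number $p$.

Of the four standard variants, only the non-centralized returning one is not completely settled here. Three components suffice and one does not, but we do not know whether $\PC_2=\RE$. The proof of Lemma~\ref{lem:parikh} does not extend to this case. With a rule containing $Q_1Q_1$, the second component can duplicate the whole string of the master, and this operation is not available to a VASS.

A second question concerns systems without erasing rules. Remark~\ref{rem:free} describes their power in the centralized non-returning case up to padding. It would be interesting to characterize their languages exactly.

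\end{document}
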